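\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\NHol}{\mathrm{NHol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fo}{\mathfrak{o}}

\begin{document}

\title[Short proofs for the multiple holomorph]{Short proofs for the multiple holomorph of groups of squarefree or odd prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $\NHol(G)$ be the normalizer of the holomorph $\Hol(G)$ in the symmetric group on $G$, and put $T(G)=\NHol(G)/\Hol(G)$. C. Tsang determined $T(G)$ when $G$ has squarefree order, and found a cyclic subgroup of $T(G)$ made of power maps when $G$ is a $p$-group of class less than $p$. We give short proofs of both theorems in full. The first is read off from the action of $T(G)$ on the normal subgroups of prime order in $\Hol(G)$, without computing $\Aut(G)$ or enumerating regular subgroups. The second follows from the identity $(xy)^{2m+1}=x^{m+1}y^{2m+1}x^m$, valid for suitable $m$.
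\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite group $G$ embeds in its symmetric group $\Perm(G)$ in two natural ways, through the regular representations
\[ \lambda(x)=(y\mapsto xy)\quad\mbox{and}\quad\rho(x)=(y\mapsto yx^{-1}).\]
The centralizer of $\lambda(G)$ in $\Perm(G)$ is $\rho(G)$, and $\rho(x)$ lies in $\lambda(G)$ exactly when $x$ lies in the center $Z(G)$. The two subgroups have a common normalizer, the \emph{holomorph}
\[ \Hol(G)=\lambda(G)\rtimes\Aut(G),\]
in which $\alpha\in\Aut(G)$ conjugates $\lambda(x)$ to $\lambda(\alpha(x))$ and $\rho(x)$ to $\rho(\alpha(x))$. Taking the normalizer once more gives the \emph{multiple holomorph} $\NHol(G)$ of G. A. Miller \cite{Miller}, and our subject is the quotient
\[ T(G)=\NHol(G)/\Hol(G).\]
Since $\lambda(G)$ and $\Aut(G)$ generate $\Hol(G)$, any $\pi\in\Perm(G)$ which centralizes $\Aut(G)$ satisfies
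\begin{equation}\label{test}
\pi\lambda(G)\pi^{-1}\leq\Hol(G)\implies\pi\in\NHol(G).
\end{equation}
These elementary facts are all that we need about holomorphs.

The group $T(G)$ is elementary $2$-abelian for abelian groups \cite{Miller,Mills}, for dihedral and dicyclic groups \cite{Kohl}, and for centerless perfect groups \cite{CDV}. In contrast, A. Caranti \cite{Caranti} showed that it can have elements of odd prime order for $p$-groups of class two. C. Tsang \cite{Tsang} then proved two theorems, which
\begin{itemize}
\item determine $T(G)$ for every group $G$ of squarefree order;
\item exhibit a cyclic subgroup of $T(G)$ for $p$-groups $G$ of class at most $p-1$.
\end{itemize}
They are stated as Theorems~\ref{thm1} and~\ref{thm2} below, once the notation is in place. Our aim is to prove them more simply. We are not aware of an earlier proof of either full statement other than the one in \cite{Tsang}.

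For squarefree order, the proof in \cite{Tsang} starts from generators and relations for $\Aut(G)$. It describes the normal regular subgroups of $\Hol(G)$ isomorphic to $G$ by congruences in six parameters, counts the solutions, and then squares the associated permutations. In Section~\ref{sec1} we observe instead that $T(G)$ acts on certain two-element sets of normal subgroups of $\Hol(G)$. Looking at one element of $\Hol(G)$ shows that this action is faithful and bounds its image. The bound is attained by inverting one coordinate in a direct product which contains $G$ with index at most two.

The closest ideas in the literature are the following. Exchanging left and right on one characteristic direct factor is how Caranti and F. Dalla Volta \cite{CDV} treat centerless perfect groups, and Lemma~\ref{inversion} adapts this to subgroups of index two. For centerless $G$, Tsang \cite[Theorem 3.1]{Tsang2} attaches to each element of $\NHol(G)$ a bijection which is a homomorphism modulo one characteristic subgroup and an anti-homomorphism modulo another. Her results imply that $T(G)$ has exponent at most two for centerless $G$ of squarefree order, but the order of $T(G)$ is not computed there for these groups. Normal subgroups of prime order are also used in \cite[Section 7]{DMMS}, to distinguish regular subgroups of $\lambda(G)\rho(G)$ for certain Frobenius groups $G$.

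For $p$-groups, treated in Section~\ref{sec2}, we stay closer to \cite{Tsang} and keep its idea of truncating the Hall--Petresco formula. The new point is that Caranti's class two formula for conjugating a translation by a power map \cite[Section 3]{Caranti} remains valid for the relevant exponents, so that his short deduction applies. This removes the theory of regular $p$-groups from the proof, along with the verification that certain auxiliary maps are automorphisms.

We quote two classical results, both also used in \cite{Tsang}: the presentation (\ref{presentation}) of a group of squarefree order, and the Hall--Petresco formula (\ref{HP}).

\section{Groups of squarefree order}\label{sec1}

When $k$ is a unit of multiplicative order $d$ modulo $e$, put
\begin{equation}\label{presentation}
G(d,e,k)=\langle\sigma,\tau:\sigma^e=\tau^d=1,\ \tau\sigma\tau^{-1}=\sigma^k\rangle.
\end{equation}
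This is a semidirect product of order $de$, in which $\langle\sigma\rangle$ is its own centralizer. Every group of squarefree order has this form \cite[Lemma 3.5]{Murty}, so in this section we fix $G=G(d,e,k)$ with $de$ squarefree.

We keep the notation of \cite{Tsang}. Thus $z=\gcd(e,k-1)$ and $g=e/z$, and for $f\mid g$ the order of $k$ modulo $f$ is written $d_f$. Because $k\equiv1\pmod z$, we have
\begin{equation}\label{lcm}
d=\lcm(d_{f_1},d_{f_2})\quad\mbox{whenever }g=f_1f_2.
\end{equation}
Let $\fo(G)$ be the set of ordered pairs $(f_1,f_2)$ of positive integers such that
\[ g=f_1f_2\quad\mbox{and}\quad\gcd(d_{f_1},d_{f_2})\leq2.\]

\begin{thm}[{\cite[Theorem 2.1]{Tsang}}]\label{thm1}
The quotient $T(G)$ is an elementary abelian $2$-group with exactly $\#\fo(G)$ elements.
\end{thm}

\subsection{Preliminaries}

A normal subgroup of $G$ has order coprime to its index. It is therefore the only subgroup of its order, and in particular it is characteristic. For each prime $q\mid e$, this applies to the subgroup $P_q=\langle\sigma^{e/q}\rangle$ of order $q$. Hence
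\[ L_q=\lambda(P_q)\quad\mbox{and}\quad R_q=\rho(P_q)\]
are normal in $\Hol(G)$. They coincide exactly when $P_q$ is central in $G$, that is, when $q\mid z$.

\begin{lem}\label{two}
For a prime $q\mid e$, every normal subgroup $M$ of order $q$ in $\Hol(G)$ equals $L_q$ or $R_q$.
\end{lem}
\begin{proof}
We use the standard argument for minimal normal subgroups. If $M\leq\lambda(G)$, then $M=L_q$. Otherwise $[M,\lambda(G)]\leq M\cap\lambda(G)=1$, so $M$ lies in the centralizer $\rho(G)$ of $\lambda(G)$, and $M=R_q$.
\end{proof}

Consequently, conjugation by any $\pi\in\NHol(G)$ fixes $L_q=R_q$ when $q\mid z$, and either fixes or interchanges $L_q$ and $R_q$ when $q\mid g$. As $\Hol(G)$ fixes all of these subgroups, we obtain a homomorphism
\begin{equation}\label{epsilon}
\varepsilon:T(G)\longrightarrow\prod_{q\mid g}\Perm(\{L_q,R_q\})
\end{equation}
into an elementary abelian $2$-group. Let $f_2$ be the product of the primes $q\mid g$ at which $\pi$ interchanges $L_q$ and $R_q$, and let $f_1=g/f_2$. We call $(f_1,f_2)$ the \emph{type} of $\pi$. The types which occur correspond bijectively to the elements of the image of $\varepsilon$.

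\subsection{Congruence conditions}

The next proposition bounds the image of $\varepsilon$ and shows that its kernel is trivial.

\begin{prop}\label{upper}
Let $\pi\in\NHol(G)$ have type $(f_1,f_2)$. Then $(f_1,f_2)\in\fo(G)$. Moreover, if $f_2=1$, then $\pi\in\Hol(G)$.
\end{prop}
\begin{proof}
The element $h=\pi\lambda(\tau)\pi^{-1}$ lies in $\Hol(G)$, so we may write
\[ h=\lambda(\sigma^a\tau^b)\alpha,\quad\mbox{where }\alpha\in\Aut(G)\mbox{ and }\alpha(\sigma)=\sigma^s.\]
Let $q\mid e$ be prime. By this expression, conjugation by $h$ acts on $L_q$ and $R_q$ as the power maps with exponents $sk^b$ and $s$, respectively. On the other hand, $\lambda(\tau)$ acts on $L_q$ and $R_q$ with exponents $k$ and $1$, so $h$ acts on $\pi L_q\pi^{-1}$ and $\pi R_q\pi^{-1}$ with exponents $k$ and $1$. Comparing the two descriptions for all $q$ gives
\begin{equation}\label{congruences}
(sk^b,s)\equiv(k,1)\pmod{zf_1},\qquad (sk^b,s)\equiv(1,k)\pmod{f_2}.
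\end{equation}
Thus $k^{b-1}\equiv1\pmod{f_1}$ and $k^{b+1}\equiv1\pmod{f_2}$. So $\gcd(d_{f_1},d_{f_2})$ divides both $b-1$ and $b+1$, and is at most $2$.

Now let $f_2=1$. Then $\alpha$ fixes $\sigma$ by (\ref{congruences}). It follows that $\alpha(\tau)$ and $\tau$ act in the same way on $\langle\sigma\rangle$, whence $\alpha(\tau)=u\tau$ for some $u\in\langle\sigma\rangle$. This gives $\alpha^e(\tau)=u^e\tau=\tau$, and so $\alpha^e=1$. Reducing $h^d=1$ modulo $\lambda(G)$ also gives $\alpha^d=1$. As $\gcd(d,e)=1$, we get $\alpha=1$, that is, $h\in\lambda(G)$. Therefore $\pi$ conjugates $\lambda(\tau)$ and every $L_q$ into $\lambda(G)$. These generate $\lambda(G)$, so $\pi$ normalizes $\lambda(G)$ and lies in $\Hol(G)$.
\end{proof}

\subsection{Partial inversions}

The following construction works for any finite group $G$.

\begin{lem}\label{inversion}
Let $K_1,K_2$ be characteristic subgroups of $G$ with $K_1\cap K_2=1$, and identify $G$ with its image in $D=G/K_1\times G/K_2$. If $[D:G]\leq2$, then
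\[ \pi(x_1,x_2)=(x_1,x_2^{-1})\]
defines an element $\pi\in\NHol(G)$. It conjugates $\lambda(y)$ to $\lambda(y)$ for $y\in K_2$, and to $\rho(y)$ for $y\in K_1$.
\end{lem}
\begin{proof}
Having index at most two, $G$ is normal in $D$ and contains every square of $D$. For $x=(x_1,x_2)\in G$, we therefore have $\pi(x)=x\cdot(1,x_2^{-1})^2\in G$. So $\pi$ is a permutation of $G$, equal to its own inverse. It centralizes $\Aut(G)$, because an automorphism of $G$ acts on each coordinate through the induced automorphism of $G/K_i$. For $y=(y_1,y_2)\in G$, we have
\[ (\pi\lambda(y)\pi^{-1})(x)=(y_1x_1,\,x_2y_2^{-1})=\pi(y)\cdot wxw^{-1},\quad\mbox{where }w=(1,y_2)\in D.\]
Conjugation by $w$ is an automorphism of $G$, so this permutation lies in $\Hol(G)$, and $\pi\in\NHol(G)$ by (\ref{test}). For the last assertion, put $y_2=1$ or $y_1=1$ in the middle expression.
\end{proof}

\begin{prop}\label{lower}
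Every $(f_1,f_2)\in\fo(G)$ is the type of some $\pi\in\NHol(G)$.
\end{prop}
\begin{proof}
Sending generators to generators defines surjective homomorphisms
\[ G\longrightarrow G(d_{f_1},zf_1,k)\quad\mbox{and}\quad G\longrightarrow G(d_{f_2},f_2,k),\]
with respective kernels
\[ K_1=\{\sigma^i\tau^j: zf_1\mid i,\ d_{f_1}\mid j\}\quad\mbox{and}\quad K_2=\{\sigma^i\tau^j: f_2\mid i,\ d_{f_2}\mid j\}.\]
Like all normal subgroups of $G$, these are characteristic. By (\ref{lcm}), they intersect trivially, and the index of $G$ in $G/K_1\times G/K_2$ is
\[ \frac{zf_1d_{f_1}\cdot f_2d_{f_2}}{ed}=\frac{d_{f_1}d_{f_2}}{\lcm(d_{f_1},d_{f_2})}=\gcd(d_{f_1},d_{f_2})\leq2.\]
We have $P_q\leq K_2$ for $q\mid f_1$ and $P_q\leq K_1$ for $q\mid f_2$. Hence the element $\pi$ supplied by Lemma~\ref{inversion} has type $(f_1,f_2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

The homomorphism (\ref{epsilon}) is injective by the second assertion of Proposition~\ref{upper}, so $T(G)$ is an elementary abelian $2$-group. Its order is the number of types which occur, and by Propositions~\ref{upper} and~\ref{lower} these are exactly the elements of $\fo(G)$.\qed

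\section{Groups of odd prime power order}\label{sec2}

We now let $p$ be an odd prime and $G$ a finite $p$-group whose nilpotency class is between $2$ and $p-1$. Our commutators are $[x,y]=x^{-1}y^{-1}xy$, and $\gamma_i(G)$ is the $i$th term of the lower central series, so that $\gamma_p(G)=1$. Let $p^r$ and $p^t$ be the exponents of $G/Z(G)$ and $\gamma_3(G)$, respectively, and put
\[ U=\{n\in\bZ: p\nmid n\mbox{ and }p^t\mid n-1\}.\]
The image of $U$ in $(\bZ/p^r\bZ)^\times$ is a subgroup, denoted by $T_0(G)$. For $n\in U$, the power map $\pi_n(x)=x^n$ is a permutation of $G$ which centralizes $\Aut(G)$.

\begin{thm}[{\cite[Theorem 3.1]{Tsang}}]\label{thm2}
The rule $n+p^r\bZ\mapsto\pi_n\Hol(G)$, for $n\in U$, gives a well-defined injective homomorphism $T_0(G)\longrightarrow T(G)$.
\end{thm}

\subsection{A commutator calculation}

The Hall--Petresco formula \cite[Satz III.9.4]{Huppert} says that for any two elements $x,y$ of a group, there are $c_i\in\gamma_i(\langle x,y\rangle)$, independent of $\ell$, such that
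\begin{equation}\label{HP}
x^\ell y^\ell=(xy)^\ell c_2^{\binom{\ell}{2}}c_3^{\binom{\ell}{3}}\cdots c_\ell^{\binom{\ell}{\ell}}\quad\mbox{for all }\ell\geq1.
\end{equation}
The case $\ell=2$ shows that $c_2=y^{-1}[x,y]y$. We truncate this formula as in \cite{Tsang}. Let $x,y\in G$ and let $\ell\equiv0$ or $1\pmod{p^t}$. Then $p^t$ divides $\binom{\ell}{i}$ for $2\leq i\leq p-1$, since $p\nmid i!$. Also $c_i^{p^t}=1$ for $i\geq3$, and $c_i=1$ for $i\geq p$. For such $\ell$, we are left with
\begin{equation}\label{truncated}
x^\ell y^\ell=(xy)^\ell\cdot y^{-1}[x,y]^{\binom{\ell}{2}}y.
\end{equation}

\begin{lem}\label{identity}
Let $m$ be a positive multiple of $p^t$ and let $n=2m+1$. Then
\[ (xy)^n=x^{m+1}y^nx^m\quad\mbox{for all }x,y\in G.\]
\end{lem}
\begin{proof}
Apply (\ref{truncated}) with $\ell=m$ to the elements $x$ and $[x,y]$. Their commutator lies in $\gamma_3(G)$ and $p^t$ divides $\binom m2$, so
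\[ x^m[x,y]^m=(x[x,y])^m=(y^{-1}xy)^m=y^{-1}x^my.\]
Thus $[x^m,y]=[x,y]^m$ for all $x,y\in G$. In particular, for every $w\in G$ we have
\[ [[x,y]^m,w]=[[x,y],w]^m=1,\]
so $c=[x,y]^m$ is central. Iterating $x^my=yx^mc$ gives $x^my^n=y^nx^mc^n$. Since $\binom n2=mn$, the case $\ell=n$ of (\ref{truncated}) now yields
\[ (xy)^nc^n=x^ny^n=x^{m+1}\cdot x^my^n=x^{m+1}y^nx^mc^n,\]
and it remains to cancel $c^n$.
\end{proof}

The two facts about $[x,y]^m$ obtained along the way correspond to parts (a) and (c) of \cite[Lemma 3.5]{Tsang}, where they come from the theory of regular $p$-groups.

\subsection{Proof of Theorem~\ref{thm2}}

Let $n\in U$. Adding a multiple of the odd number $|G|$ to $n$ changes neither $\pi_n$ nor the residues of $n$ modulo $p^r$ and $p^t$. We may thus assume that $n=2m+1$ with $m\geq1$, and then $p^t\mid m$. Lemma~\ref{identity} says that
\[ \pi_n\lambda(x)\pi_n^{-1}=\lambda(x^{m+1})\rho(x^{-m})\quad\mbox{for all }x\in G,\]
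and we finish as Caranti \cite[Section 3]{Caranti} does in class two. The right side lies in $\Hol(G)$, so $\pi_n\in\NHol(G)$ by (\ref{test}). It lies in $\lambda(G)$ exactly when $x^m\in Z(G)$. Since $\Hol(G)$ is the normalizer of $\lambda(G)$, we get
\[ \pi_n\in\Hol(G)\iff p^r\mid m\iff n\equiv1\pmod{p^r}.\]
Hence $n\mapsto\pi_n\Hol(G)$ is a homomorphism from the image of $U$ in $(\bZ/|G|\bZ)^\times$ to $T(G)$, and it has the same kernel as the reduction map onto $T_0(G)$. The theorem follows.\qed

\begin{remark}
Although the proof does not need it, we have $t\leq r$, so that every representative of a class in $T_0(G)$ lies in $U$. To see this, put $m=p^r$ and suppose that $\gamma_{i+1}(G)$ has exponent dividing $m$, where $i\geq2$. Then (\ref{HP}) gives $(xu)^m=x^mu^m$ for $x\in G$ and $u\in\gamma_i(G)$. So the $m$th power map is a homomorphism on $\gamma_i(G)$. As in Lemma~\ref{identity}, it sends each generator $[x,y]$, with $y\in\gamma_{i-1}(G)$, to $[x^m,y]=1$. By downward induction on $i$, the exponent of $\gamma_2(G)$ divides $p^r$.
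\end{remark}

\end{document}
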